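\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{recall}[theorem]{Recall}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Fratt}{Fratt}
\DeclareMathOperator{\Aut}{Aut}

\title{Big actions, their lower central series and the quotient $\frac{|G|}{g^2}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(C,G)$ be a big action in characteristic $p$, on a curve of genus $g$. A theorem of Rocher says that, for $p>2$, the relation $\Fratt(G')=[G',G]\neq\{1\}$ is impossible when $G'$ is abelian. We deduce this from one commutator identity, with no assumption on $G'$. We then show that, for every $p$, the quotient $|G|/g^2$ has finitely many values above any $M>0$. Finally, we give a shorter derivation of Rocher's classification for $M=4/(p^2-1)^2$, with closed formulas for the families in which $G'$ is not central.
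\end{abstract}

\section{Introduction.}

\emph{Setting.} We work over an algebraically closed field $k$ of characteristic $p>0$. Following Lehr and Matignon \cite{LM}, a \emph{big action} is a pair $(C,G)$ formed by a smooth connected projective curve of genus $g\geq2$ and a $p$-group of $k$-automorphisms of $C$ with $|G|>\frac{2p}{p-1}\,g$. The derived subgroup $G'$ governs such actions (see \cite{MR} and \cite{R1}). In \cite{R2}, Rocher studies those with $|G|/g^2\geq M$. The theorem of that paper (Thm.~4.10) is the following statement about the Frattini subgroup of $G'$:
\[
\text{if } p>2 \text{ and } \Fratt(G')=[G',G]\neq\{1\}, \text{ then } G' \text{ is not abelian.}
\]
It implies that, for $p>2$ and $G'$ abelian, $|G|/g^2$ has finitely many values $\geq M$. The second half of \cite{R2} classifies the big actions such that
\[
\frac{|G|}{g^2}\geq\frac4{(p^2-1)^2}.\tag{$*$}
\]

\medskip
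\emph{Motivation and purpose.} Rocher's proof of the theorem, the only one we know, has eleven steps. It reduces to $G'\simeq\Z/p^2\Z\times(\Z/p\Z)^r$, writes the cover with Witt vectors and follows monomials through an embedding problem, relying on the calculations of \cite{MR} (Thm.~5.1). Our aim is to show that covers of degree $p$ suffice. They tell us that $G/[G',G]$ has exponent $p$, and expanding $[x^p,y]$ then gives
\[
\Fratt(G')\subset[[G',G],G].
\]
So the hypothesis of Rocher's theorem is never met, whether $G'$ is abelian or not. Big actions with a non-abelian $G'$ do exist, by Chr\'etien and Matignon \cite{CM}.

Several ingredients are known, and we reprove them. Lemma \ref{digit} isolates a coefficient argument which goes back to \cite{LM} and recurs in \cite{MR}, \cite{R1} and \cite{R2}. The exponent of the groups acting on $W^p-W=XS(X)$ is found in \cite{GV} and \cite{LM}. Our bound on $|G'|$ follows the method of \cite{LM} (Thm.~8.6). Lemma \ref{kernel} is essentially \cite{R1} (Prop.~4.2), and powers of an additive polynomial already serve as examples in \cite{R1} (section 6). The commutator identity is classical. No result of \cite{R2} is used.

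\medskip
\emph{Outline of the paper.} Section 2 gives the background and section 3 the one lemma on polynomials that we need. The theorem is proved in section 4.1, and the finiteness results in section 4.2. Section 5 derives the classification from the same lemma; section 4 does not depend on it.

\medskip
\emph{Notation and preliminary remarks.} Put $\wp(P)=P^p-P$. A polynomial is \emph{reduced} if its exponents are prime to $p$. Each $f\in k[X]$ is congruent mod $\wp(k[X])$ to a unique reduced polynomial $\red(f)$: drop the constant and replace $cX^{ip^l}$ by $c^{1/p^l}X^i$. For $f\neq0$ reduced, the curve $C_f:W^p-W=f(X)$ has genus $(p-1)(\deg f-1)/2$. Put
\[
\Delta_yf=\red\bigl(f(X+y)-f(X)\bigr).
\]
These operators are $\F_p$-linear and satisfy $\Delta_y\Delta_z=\Delta_{y+z}-\Delta_y-\Delta_z$. We say that $f$ is \emph{$U$-invariant} if $\Delta_yf=0$ for all $y\in U$.

A reduced $f$ is \emph{quadratic} if its exponents have digit sum at most $2$ in base $p$, that is, if $f=\beta X+\sum_{i=0}^sa_iX^{1+p^i}$. Then
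\[
\Delta_yf=E_f(y)\,X,\qquad E_f(y)=\sum_{i=0}^s\bigl(a_iy^{p^i}+(a_iy)^{1/p^i}\bigr).
\]
If $a_s\ne0$, then $E_f^{p^s}$ is a separable additive polynomial of degree $p^{2s}$. So $E_f:k\to k$ is onto and its kernel $K_f$ has order $p^{2s}$.

\section{The setting: basic facts on big actions.}

In this section and the next, $(C,G)$ is a big action.

\begin{recall}[\cite{LM} Prop.~8.5; \cite{MR} Prop.~2.2, Lemma 2.4, Thm.~2.6]\label{basic}
\leavevmode
\begin{enumerate}
\item The group $G$ fixes a point $\infty$ and acts freely elsewhere. Its lower ramification groups at $\infty$ satisfy $2g=\sum_{i\geq2}(|G_i|-1)$.
\item One has $G_2=G'\neq\{1\}$. For a subgroup $H$ of $G$, the curve $C/H$ is rational if and only if $H\supset G'$.
\item The fixed field of $G'$ is $k(X)$, where $X$ has its pole at $\infty$. The group $G/G'$ consists of the translations $X\mapsto X+y$, for $y$ in an $\F_p$-subspace $V\subset k$, of dimension $v$ say.
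\end{enumerate}
\end{recall}

Let $A$ be the $\F_p$-space of reduced polynomials lying in $\wp(k(C))$. By Artin--Schreier theory, $A$ is dual to $G'/\Fratt(G')$, and translation by $V$ is dual to conjugation by $G$. Thus each nonzero $f\in A$ gives a normal subgroup $N_f$ of index $p$ in $G'$ with $C/N_f=C_f$, and all such subgroups arise in this way. Moreover, $f$ is $V$-invariant if and only if $N_f\supset[G',G]$.

\begin{lemma}\label{degree}
Every nonzero $f\in A$ satisfies $2\leq\deg f\leq|V|$.
\end{lemma}

\begin{proof}
The curve $C_f$ is not rational, so $\deg f\geq2$. The different exponent of $C\to C_f$ at $\infty$ is at least $2(|N_f|-1)$, so the Hurwitz formula gives $g\geq|N_f|\,g(C_f)$. Hence
\[
p\,|N_f|\,|V|=|G|>\tfrac{2p}{p-1}\,g\geq p\,|N_f|\,(\deg f-1).\qedhere
\]
\end{proof}

\section{Polynomials invariant under many translations.}

\begin{lemma}\label{digit}
Let $f$ be reduced and not quadratic, and let $a$ be its largest exponent with digit sum at least $3$. Write $a=1+\lambda p^t$ with $p\nmid\lambda$, and put $j=a-p^t$. Then $\lambda\geq2$, $j>a/2$ and $\deg\Delta_yf<a$. The coefficient of $X^j$ in $\Delta_yf$ is a polynomial in $y$ of degree $p^t$. In particular, $\Delta_yf=0$ for at most $p^t\leq(\deg f-1)/2$ values of $y$.
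\end{lemma}

\begin{proof}
The digit sum of $a$ excludes $\lambda=1$, so $j>a/2>1$. Also $p\nmid j$, since $j=\lambda$ if $t=0$ and $j\equiv1\bmod p$ otherwise. The terms of $f=\sum c_bX^b$ with $b>a$ are quadratic and contribute only a multiple of $X$ to $\Delta_yf$. The other terms contribute to $f(X+y)-f(X)$ a polynomial of degree less than $a<pj$, so reduction leaves its coefficient of $X^j$ unchanged. This coefficient is $\sum_{j<b\leq a}c_b\binom bj\,y^{b-j}$. Finally $\binom aj=\binom a{p^t}$ is congruent mod $p$ to the digit of $p^t$ in $a$, which is not zero.
\end{proof}

\begin{corollary}\label{quad}
A nonzero $f\in A$ is $V$-invariant if and only if it is quadratic. In this case, $\deg f=1+p^s$ with $s<v\leq2s$.
\end{corollary}

\begin{proof}
If $f$ is quadratic, then $\Delta_yf\in A\cap kX=\{0\}$ for $y\in V$. So $V\subset K_f$ and $p^s<|V|\leq p^{2s}$, by Lemma \ref{degree}. If $f$ is invariant but not quadratic, Lemma \ref{digit} gives $|V|<\deg f$, against Lemma \ref{degree}.
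\end{proof}

\section{Finiteness results.}

\subsection{The Frattini subgroup of $G'$.}

Put $\Gamma_3=[G',G]$ and $\Gamma_4=[\Gamma_3,G]$, with the convention $[x,y]=x^{-1}y^{-1}xy$. For a big action, $x^p\in G'$ for all $x\in G$, so $[x,y]^p\equiv[x^p,y]\equiv1\bmod\Gamma_3$. Hence $G'/\Gamma_3$ is elementary abelian, that is, $\Fratt(G')\subset\Gamma_3$.

\begin{theorem}\label{main}
Let $(C,G)$ be a big action with $p>2$. Then $G^p\subset\Gamma_3$ and $\Fratt(G')\subset\Gamma_4$. Consequently, $\Fratt(G')=[G',G]$ holds only when both groups are trivial.
\end{theorem}

\noindent This contains \cite{R2} (Thm.~4.10).

\begin{proof}
\leavevmode
\begin{enumerate}
\item \emph{We show that $G^p\subset\Gamma_3$.}\\
As $G'/\Gamma_3$ is elementary abelian, $\Gamma_3$ is the intersection of the groups $N_f$ containing it. So it suffices to see that each such $G/N_f$ has exponent $p$. Here $f$ is $V$-invariant, hence quadratic by Corollary \ref{quad}.

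Let $\sigma\in G/N_f$ act on $C_f:W^p-W=f(X)$, with $\sigma(X)=X+y$. Since $\sigma$ commutes with $W\mapsto W+1$, the function $P=\sigma(W)-W$ lies in $k(X)$. It is a polynomial, because $P^p-P=f(X+y)-f(X)$. The right-hand side is an additive polynomial plus a constant. The same is true of $P$: otherwise its lowest monomial whose exponent is neither $0$ nor a power of $p$ would survive in $P^p-P$. As $p$ is odd,
\[
\sigma^p(W)-W=\sum_{i=0}^{p-1}P(X+iy)=p\,P(X)+\binom p2\bigl(P(y)-P(0)\bigr)=0.
\]
Since also $\sigma^p(X)=X$, we get $\sigma^p=1$.

\item \emph{We show that $\Fratt(G')\subset\Gamma_4$.}\\
We compute in $G/\Gamma_4$, where $\Gamma_3$ is central. By point 1, so is every $p$-th power. Let $c=[x,y]$ and $d=[c,x]$. Then $d$ is central and $x^{-i}cx^i=cd^i$. Taking $i=p$ gives $d^p=1$. Therefore
\[
1=[x^p,y]=\prod_{i=0}^{p-1}x^{-i}cx^i=c^p\,d^{\,p(p-1)/2}=c^p.
\]
The group $G'/\Gamma_4$ is abelian, since $[G',G']\subset\Gamma_4$, and it is generated by commutators. So it is elementary abelian.

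\item \emph{Conclusion.}\\
If $\Fratt(G')=\Gamma_3$, then $\Gamma_3=\Gamma_4$. As $G$ is nilpotent, $\Gamma_3=\{1\}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The values of $|G|/g^2$.}

The genus of an elementary abelian $p$-cover of the line is the sum of the genera of its subcovers of degree $p$ (see \cite{GS}). Applied to $C/\Fratt(G')$, this gives
\begin{equation}\label{genus}
2g\geq\sum_{0\neq f\in A}(\deg f-1),
\end{equation}
with equality if $G'\simeq(\Z/p\Z)^n$. In that case, choose an \emph{adapted basis} $f_1,\dots,f_n$ of $A$: each $f_i$ has least degree outside the span of the previous ones. Then
\begin{equation}\label{D}
2g=(p-1)D,\qquad D=\sum_{i=1}^np^{i-1}(\deg f_i-1).
\end{equation}

\begin{proposition}\label{finite}
Fix any prime $p$ and $M>0$. Let $(C,G)$ run over the big actions with $|G|/g^2\geq M$.
\begin{enumerate}
\item One has $|G'|\leq(2+M+2\sqrt{1+M})/M$.
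\item If $\Fratt(G')\neq[G',G]$, then $(p-1)|V|\leq g\leq\frac{|G'|}{(p-1)M}$.
\item Among the actions with $G'$ not central, $g$ and $|G|$ are bounded.
\item The quotient $|G|/g^2$ takes finitely many values.
\end{enumerate}
\end{proposition}

\begin{proof}
\leavevmode
\begin{enumerate}
\item Define $m$ by $G_2=G_m\neq G_{m+1}$. The group $G_m/G_{m+1}$ is elementary abelian and central in $G/G_{m+1}$ (\cite{Se}, Chap.~IV). Choose $N_f\supset G_{m+1}$. Then $f$ is $V$-invariant, and $\deg f=m$ by Herbrand's theorem. Corollary \ref{quad} gives $|V|\leq(m-1)^2$, while $2g\geq(m-1)(|G'|-1)$. Hence $M\leq|G|/g^2\leq4|G'|/(|G'|-1)^2$, which gives the bound.

\item Some $f\in A$ is not $V$-invariant, hence not quadratic. Its stabilizer $U\subset V$ has order at most $(\deg f-1)/2$ by Lemma \ref{digit}. The translates of its nonzero $\F_p$-multiples are $(p-1)|V|/|U|$ distinct elements of $A$ of the same degree. So \eqref{genus} gives $g\geq(p-1)|V|$, and $Mg^2\leq|G'||V|$ gives the rest.

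\item By point 1 and its proof, $|G|/g^2$ is bounded, so it suffices to bound $g$. For $p>2$, this follows from Theorem \ref{main} and point 2. The next argument also covers $p=2$.

Let $H$ be the centralizer of $G'$ in $G$, and suppose that $(C,H)$ is big. Then $C/H'$ is rational, so $H'=G'$. For $x,y\in H$ we have $[x,y]^p=[x^p,y]=1$, so $G'$ is elementary abelian. Corollary \ref{quad} for $(C,H)$ shows that all elements of $A$ are quadratic. The same corollary for $(C,G)$ then shows that $G'$ is central in $G$, a contradiction. So $(C,H)$ is not big, and $Mg^2\leq|G|\leq|\Aut(G')|\,\frac{2p}{p-1}\,g$.

\item We may assume that $G'$ is central. Then $G'\simeq(\Z/p\Z)^n$ and $\deg f_i=1+p^{s_i}$. Put $e=2s_1-v\geq0$ and $D_0=\sum_ip^{i-1+s_i-s_1}$. By \eqref{D},
\begin{equation}\label{central}
\frac{|G|}{g^2}=\frac{4\,p^{n-e}}{(p-1)^2D_0^2}.
\end{equation}
Since $n$ is bounded and this quotient is at least $M$, the integers $e$ and $D_0$ are bounded.\qedhere
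\end{enumerate}
\end{proof}

\section{The big actions satisfying $(*)$.}

\subsection{Preliminaries.}

Like \cite{R2}, we start from the following published result.

\begin{recall}[\cite{MR} Prop.~4.1 and 4.2]
If a big action satisfies $(*)$, then $G'\simeq(\Z/p\Z)^n$ with $1\leq n\leq3$.
\end{recall}

Such an action is determined by the pair $(A,V)$. Conversely, let $V\subset k$ have order $p^v$, and let $A$ be a $V$-stable $\F_p$-space of reduced polynomials, of dimension $n$, with $A\cap kX=\{0\}$. The lifts of the translations by $V$ to $k(X,\wp^{-1}A)$ form a group $G$ of order $p^{n+v}$. By \eqref{D}, we obtain a big action satisfying $(*)$ if and only if $g\geq2$ and
\begin{equation}\label{star}
D<p^{n-1+v},\qquad D^2\leq p^{n+v}(p+1)^2.
\end{equation}
Then $G'$ is the Galois group over $k(X)$, since $C/G'$ is rational and no $C_f$ is. It therefore remains to list the pairs $(A,V)$.

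\begin{lemma}\label{kernel}
Let $f=\beta X+\sum a_iX^{1+p^i}$ and $f'$ be quadratic of degree $1+p^s$. Then $K_f=K_{f'}$ if and only if $f'\in\gamma f+kX$, where $\gamma\neq0$ and $\gamma^{p^i}=\gamma$ whenever $a_i\neq0$. In particular, if $s=1$, the $K_f$-invariant quadratic polynomials of degree at most $1+p$ form the space $\F_pf+kX$.
\end{lemma}

\begin{proof}
Separable polynomials with the same roots are proportional. So $K_f=K_{f'}$ means that $E_{f'}=\gamma E_f$ for some $\gamma\ne0$. On coefficients, this reads $a_i'=\gamma a_i=\gamma^{p^i}a_i$. For the last claim, note that a polynomial of degree $2$ has trivial kernel.
\end{proof}

\subsection{First case: $G'$ is central.}

\begin{proposition}\label{classA}
The big actions satisfying $(*)$ with $G'$ central are given by the following pairs. The space $A$ has an adapted basis of quadratic polynomials $f_i$ of degrees $1+p^{s_i}$, with $s_1=s$. The space $V\subset\bigcap_iK_{f_i}$ has dimension $v>s_n$. One of these conditions holds:
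\begin{enumerate}
\item $n=1$, $(p,s)\neq(2,1)$, and $v\geq2s-3$ (or $v\geq2s-4$ if $p=2$);
\item $n=2$, $s_2=s$ and $v\geq2s-2$;
\item $n=2$, $s_2=s+1$ and $v=2s$;
\item $n=3$, $s_2=s_3=s$ and $v=2s$.
\end{enumerate}
If the $K_{f_i}$ coincide, as they must when $s_n=s$ and $v=2s$, then $f_i=\gamma_if_1+\beta_iX$. Here $\gamma_1=1,\dots,\gamma_n$ are $\F_p$-independent elements of a field $\F_{p^d}$, and $f_1$ involves only $X$ and monomials $X^{1+p^{dl}}$.
\end{proposition}

\begin{proof}
By Corollary \ref{quad}, $G'$ is central exactly when all the $f_i$ are quadratic. With the notation of \eqref{central}, the conditions \eqref{star} become $v>s_n$ and $D_0^2\leq p^{n-e}(p+1)^2$.

For $n=1$, we have $D_0=1$, so the condition is $p^{e-1}\leq(p+1)^2$; the pair $(p,s)=(2,1)$ gives $g=1$. For $n=2$, the value $D_0=1+p$ allows $e\leq2$, the value $D_0=1+p^2$ allows only $e=0$, and $D_0\geq1+p^3$ is too large. For $n=3$, the value $D_0=1+p+p^2$ allows only $e=0$, and $D_0\geq1+p+p^3$ is too large. The last assertion is Lemma \ref{kernel}.
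\end{proof}

\subsection{Second case: $G'$ is not central.}

We first describe the polynomials which occur when $v=2$; here $p$ is odd. Put $L_u(X)=uX^p-u^pX$. Take $b\in k^\times$ and $V=L_b^{-1}(\F_p)$. Then $(u,y)\mapsto L_u(y)$ is a nondegenerate alternating form $V\times V\to\F_p$. For $0\neq u\in V$ and $2\leq i<p$, put
\[
\Phi_i(u)=\red\bigl(u^{-1-p}L_u^i/i!\bigr),\qquad\Phi_i(0)=0.
\]
Since $u^{-1-p}L_u=\wp(X/u)$, the binomial formula gives, for $y\in V$,
\begin{equation}\label{phi}
\Delta_y\Phi_i(u)=\sum_{l=1}^{i-2}\frac{L_u(y)^l}{l!}\,\Phi_{i-l}(u).
\end{equation}
In particular $\Phi_2(u)=-X^{1+p}+\frac12(u^{p-1}+u^{1/p-1})X^2$ is $V$-invariant. By Lemma \ref{kernel} it does not depend on $u\neq0$, and we call it $\Phi_2$. For $p=3$, put $\Phi_3(u)=uX^7-u^3X^5$. Expanding, and using $L_u(y)^3=L_u(y)$ to eliminate $y^3$ and $y^{1/3}$, one finds for $u\ne0$
\begin{equation}\label{phi3}
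\Delta_y\Phi_3(u)=L_u(y)\,\Phi_2+(u^{-1/3}-u^5)(yX^2+y^2X).
\end{equation}

\begin{proposition}\label{classB}
Up to an affine change of $X$, the big actions satisfying $(*)$ with $G'$ not central form the five families below. The parameters are $b,c,d\in k^\times$ and $\beta,\beta',\kappa\in k$.

\smallskip
\noindent In the first three, $V=L_b^{-1}(\F_p)$ and $A$ has the following basis.
\begin{itemize}
\item[(a)] $\Phi_2$, \ $\Phi_3(b)+\beta X$, with $b^{16}=1$ if $p=3$.
\item[(b)] $\Phi_2$, \ $\Phi_3(b)+\beta X$, \ $\Phi_3(u)+\beta'X$, with $u\in V\setminus\F_pb$.
\item[(c)] $\Phi_2$, \ $\Phi_3(b)+\red(\kappa L_b)$, \ $\Phi_4(b)+\red(\kappa L_b^2/2)+\Phi_3(u)+\beta'X$, with $u\in V$.
\end{itemize}
In the last two, $A=\F_ph\oplus\{\Delta_yh:y\in V\}$ with $h=\red(cL^3+Q)+\beta X$.
\begin{itemize}
\item[(d)] $P=(X^p-X)/d$, \ $L=(P^p-P)/c$, \ $V=L^{-1}(\F_p)$, \ $Q\in\F_p\,dP^2$.
\item[(e)] $L=(X^{p^2}-X)/c$, \ $V=L^{-1}(\F_{p^2})$, \ $Q=\eta X^{1+p}$ with $\eta^p=-\eta$.
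\end{itemize}
The primes allowed and the invariants are as follows, and $\frac{|G|}{g^2}=\frac{4p^{n+v}}{(p-1)^2D^2}$.
\begin{center}
\begin{tabular}{|c|c|c|c|l|l|}
\hline
family & $p$ & $n$ & $v$ & degrees of the $f_i$ & $D$\\
\hline
(a) & $\geq3$ & $2$ & $2$ & $1+p,\ 1+2p$ & $p(1+2p)$\\
(b) & $\geq5$ & $3$ & $2$ & $1+p,\ 1+2p,\ 1+2p$ & $p(1+2p+2p^2)$\\
(c) & $\geq11$ & $3$ & $2$ & $1+p,\ 1+2p,\ 1+3p$ & $p(1+2p+3p^2)$\\
(d) & $\geq5$ & $2$ & $3$ & $1+p^2,\ 1+2p^2$ & $p^2(1+2p)$\\
(e) & $\geq5$ & $3$ & $4$ & $1+p^2,\ 1+p^2,\ 1+2p^2$ & $p^2(1+p+2p^2)$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
\leavevmode
\begin{enumerate}
\item \emph{We apply Lemma \ref{digit} to a first non-invariant element.}\\
Let $A^V$ be the space of invariants, and let $h\in A\setminus A^V$ have least degree. The $\Delta_y$ lower degrees, so $y\mapsto\Delta_yh$ maps $V$ to $A^V$ and is therefore linear. Let $U$ be its kernel and $r$ its rank, so that $1\leq r\leq n-1$.

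Take $a,t,j$ for $h$ as in Lemma \ref{digit}. Then $|U|\leq p^t<|V|$, so $X^j$ occurs in some $\Delta_yh$ with $y\in V$. This polynomial is quadratic. Hence $j=1+p^w$ and $a=1+p^t+p^w$ with $w\geq t$. If $w=t$, then $p$ is odd, by the digit sum of $a$. The $\Delta_yh$ have degree less than $a$, hence at most $1+p^w$. With Lemma \ref{degree} and Corollary \ref{quad}, we get
\begin{equation}\label{tw}
t\leq w<v\leq\min(t+r,\,2w).
\end{equation}
In particular $v\geq2$.

\item \emph{If $v=2$, we find (a), (b) or (c).}\\
The nonzero elements of $A^V$ have degree $1+p$ and kernel $V$. As $A\cap kX=\{0\}$, Lemma \ref{kernel} shows that $A^V$ is a line. So $r=1$, $t=w=1$, and $p$ is odd. Rescale $X$ so that $L_u(y)=1$ on some basis $u,y$ of $V$. Then $V=L_b^{-1}(\F_p)$ for all nonzero $b\in V$. Since $E_{\Phi_2}$ is onto, a translation of $X$ makes $A^V=\F_p\Phi_2$.

\emph{Claim: if $\varphi$ is reduced, $\deg\varphi\leq p^2$ and $\Delta_y\varphi\in\F_p\Phi_2$ for all $y\in V$, then $\varphi\in\Phi_3(u)+\F_p\Phi_2+kX$ for some $u\in V$.}

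Indeed, $y\mapsto\Delta_y\varphi$ is linear, so it equals $L_u(y)\Phi_2$ for some $u\in V$. Put $\psi=\varphi-\Phi_3(u)$. For $p\geq5$, $\psi$ is $V$-invariant by \eqref{phi}, hence quadratic by Lemma \ref{digit}. For $p=3$, \eqref{phi3} gives $\deg\Delta_y\psi\leq2$ on $V$. As Lemma \ref{digit} has $a\geq5$ and $j>2$ for this prime, $\psi$ is again quadratic. This forces $u=0$ or $u^{16}=1$, and $\psi$ is invariant. Lemma \ref{kernel} now proves the claim.

We may thus take $h=\Phi_3(b)+\beta X$ with $b\neq0$. If $n=2$, this is (a).

If $n=3$, then $D\geq p(1+2p+2p^2)$, so $p\geq5$ by \eqref{star}. Complete $\Phi_2,h$ to a basis of $A$ with an element $f$, and write $\Delta_yf\equiv\ell(y)h\bmod\F_p\Phi_2$. As $\Delta_z\Delta_yf=\ell(y)L_b(z)\Phi_2$ is symmetric in $y,z$, the function $\ell$ is a multiple of $L_b$ on $V$. Scaling $f$, we may assume that $\ell=0$ or $\ell=L_b$.

If $\ell=0$, the claim applies to $f$ and gives (b). Here $u\notin\F_pb$, because $\Phi_3(\mu b)=\mu\Phi_3(b)$ for $\mu\in\F_p$ and $A\cap kX=\{0\}$.

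If $\ell=L_b$, choose $\kappa$ with $\red(\kappa L_b)=\beta X$, that is, $(\kappa b)^{1/p}-\kappa b^p=\beta$. By \eqref{phi}, the polynomial $\Psi=\Phi_4(b)+\red(\kappa L_b^2/2)$ satisfies $\Delta_y\Psi=L_b(y)h+\frac12L_b(y)^2\Phi_2$. The claim applies to $f-\Psi$ and gives (c).

\item \emph{If $v\geq3$, then $p\geq5$, $|U|=p^2$, $\deg h=1+2p^2$ and $n=r+1$.}\\
Suppose that $n=2$. Then $r=1$, and \eqref{tw} gives $w=t=v-1\geq2$. The line $A^V$ has degree $1+p^t$, so $D\geq p^t(1+2p)$. By \eqref{star}, $p^t(1+2p)^2\leq p^3(p+1)^2$. Hence $t=2$ and $p\geq5$, and $\deg h\leq|V|=p^3$.

Suppose that $n=3$, so that $D>p^2(p^t+p^w)$. If $w>t$, then $w=t+1$, $v=t+2$ and $t\geq1$. This gives $D^2>p^{2t+4}(p+1)^2\geq p^{3+v}(p+1)^2$, against \eqref{star}. So $w=t$ and $4p^{2t+4}<D^2<4p^{5+v}$, whence $v\geq2t$. By \eqref{tw}, $v=2t=4$ and $r=2$. All nonzero elements of $A^V$ then have degree $1+p^2$, and \eqref{star} reads $(p+\deg h)^2\leq p^3(p+1)^2$. Hence $p\geq5$ and $\deg h\leq p^3$.

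In both cases $a=1+2p^2$, and $\deg h=a$ because the next quadratic exponent is $1+p^3$.

\item \emph{If $v\geq3$, we find (d) or (e).}\\
Let $L=z_2X^{p^2}+z_1X^p+z_0X$ be an additive polynomial with set of roots $U$, scaled so that $\Lambda=L(V)$ contains $1$. The leading term of $\red(cL^3)$ is $3cz_0z_2^2X^{1+2p^2}$. Choose $c$ so that $R=h-\red(cL^3)$ has smaller degree. Then $R$ is $U$-invariant and $(\deg R-1)/2<|U|$, so $R$ is quadratic by Lemma \ref{digit}, of degree at most $1+p^2$. A translation of $X$ adds to $h$ an arbitrary $\red(\kappa L^2)$, up to a linear term. We use it to obtain $\deg R\leq1+p$. For $y,z\in V$,
\begin{equation}\label{second}
0=\Delta_z\Delta_yh=6\red\bigl(L(y)L(z)\,cL\bigr).
\end{equation}

If $r=1$, then $\Lambda=\F_p$ and $cL=P^p-P$, where $P$ may be taken additive, separable and of degree $p$. Rescale $X$ so that $dP=X^p-X$. Then $U=P^{-1}(\F_p)$, so $\red(dP^2)$ is $U$-invariant. Lemma \ref{kernel} applied to $R$ gives (d).

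If $r=2$, consider the set of $\gamma\in k$ with $\red(\gamma cL)=0$, that is, with $\sum_i(\gamma cz_i)^{1/p^i}=0$. It has at most $p^2$ elements and contains all products of two elements of $\Lambda$, by \eqref{second}. As $1\in\Lambda$ and $|\Lambda|=p^2$, it equals $\Lambda$, and $\Lambda$ is the field $\F_{p^2}$. The equation for all $\gamma\in\F_{p^2}$ gives $z_1=0$ and $cz_2=(-cz_0)^{p^2}$. After rescaling $X$, we have $cL=X^{p^2}-X$ and $U=\F_{p^2}$. The polynomials $\eta X^{1+p}$ with $\eta^p=-\eta$ are $U$-invariant, and Lemma \ref{kernel} gives (e).

\item \emph{The five families occur.}\\
In (a), (b) and (c), the space $A$ is $V$-stable by \eqref{phi}, \eqref{phi3} and the formula for $\Delta_y\Psi$. In (d) and (e), we have $\Delta_yh=\red(3cL(y)L^2)+\Delta_yQ$ for $y\in V$. This is $V$-invariant, vanishes if $L(y)=0$, and has degree $1+p^2$ otherwise. So $A$ is $V$-stable here too. The degrees are those of the table, and substituting $D$ in \eqref{star} gives exactly the stated primes.\qedhere
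\end{enumerate}
\end{proof}

\begin{remark}
A $p$-subgroup $S\supset G$ of $\Aut_k(C)$ is big and satisfies $(*)$. By Recall \ref{basic}, $S'=G'$, so $S$ has the same space $A$. In Proposition \ref{classB} the degrees determine $v$, so $G$ is a Sylow $p$-subgroup. In Proposition \ref{classA}, the Sylow $p$-subgroup containing $G$ corresponds to $V=\bigcap_iK_{f_i}$.
\end{remark}

\begin{remark}
Families (a) and (d) correspond to \cite{R2} Prop.~5.6, and (b), (e), (c) to Prop.~5.14, 5.15, 5.16 there, in other parameters. Two ranges differ. An analogue of (d) is listed there for $p=3$, but it fails $(*)$, since $49>48$. The third case of Proposition \ref{classA} is listed there for $s\geq3$, but $s=2$ occurs: take $V=\F_{p^4}$, $f_1=\alpha X^{1+p^2}$ with $\alpha^{p^2}=-\alpha\neq0$, and $f_2=X^{1+p^3}-X^{1+p}$.

When $n=2$ and $K_{f_1}\neq K_{f_2}$ in Proposition \ref{classA}, the condition $V\subset K_{f_1}\cap K_{f_2}$ is left implicit, as it is in \cite{R2}. We do not reproduce the sample solutions given there for these cases, nor the complements on the isomorphism type of $G$ and the uniqueness of the Sylow subgroup.
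\end{remark}

\begin{thebibliography}{MR}
\bibitem[CM]{CM} P. Chr\'etien and M. Matignon, \emph{Big actions with non abelian derived subgroup}, arXiv:1206.4467.
\bibitem[GS]{GS} A. Garcia and H. Stichtenoth, \emph{Elementary abelian $p$-extensions of algebraic function fields}, Manuscripta Math. 72 (1991).
\bibitem[GV]{GV} G. van der Geer and M. van der Vlugt, \emph{Reed--Muller codes and supersingular curves I}, Compositio Math. 84 (1992).
\bibitem[LM]{LM} C. Lehr and M. Matignon, \emph{Automorphism groups for $p$-cyclic covers of the affine line}, Compositio Math. 141 (2005), 1213--1237.
\bibitem[MR]{MR} M. Matignon and M. Rocher, \emph{Smooth curves having a large automorphism $p$-group in characteristic $p>0$}, Algebra Number Theory 2 (2008), 887--926. Numbering as in arXiv:0801.1942.
\bibitem[R1]{R1} M. Rocher, \emph{Large $p$-group actions with a $p$-elementary abelian derived group}, J. Algebra 321 (2009). Numbering as in arXiv:0801.3834.
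\bibitem[R2]{R2} M. Rocher, \emph{Large $p$-groups actions with $|G|/g^2\geq4/(p^2-1)^2$}, arXiv:0804.3494.
\bibitem[Se]{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\end{thebibliography}

\end{document}
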